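# A short proof that caterpillars are reconstructible from more than half of their vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostochka, Qu, Ritter and West proved that for $n\ge48$ every $n$-vertex caterpillar is determined by the multiset of its $m$-vertex induced subgraphs whenever $m>n/2$, and that this is sharp. We give a short, self-contained proof, which works for all $n\ge12$.

## 1. Introduction

The *$m$-deck* of a graph is the multiset of isomorphism types of its $m$-vertex induced subgraphs. A graph is *reconstructible* from its $m$-deck if every graph with the same $m$-deck is isomorphic to it. A *caterpillar* is a tree whose non-leaf vertices form a path, called the *spine*.

**Theorem.** *Let $n\ge12$. If $n/2<m\le n$, then every $n$-vertex caterpillar is reconstructible from its $m$-deck. On the other hand, there are two non-isomorphic $n$-vertex caterpillars with the same $\lfloor n/2\rfloor$-deck.*

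### Previous results

Nýdl [8] conjectured that $n$-vertex trees are distinguished by their $(\lfloor n/2\rfloor+1)$-decks, and gave caterpillars showing that this would be optimal. Groenland, Johnston, Scott and Tan [2] found a counterexample with $n=13$ and proved that $m=(8/9+o(1))n$ suffices for all trees. Kostochka, Nahvi, West and Zirlin [6] improved this to $m\ge(5n+11)/6$.

For caterpillars, Hunter [3] proved that $m=n/2+O(1)$ suffices. Kostochka, Qu, Ritter and West [7] then proved the theorem above for $n\ge48$. To my knowledge, theirs is the only previous proof of the sharp bound. It occupies eight sections, with cases according to the diameter, the number and positions of the vertices of maximum degree, and the number of vertices of degree at least 3. It also takes from [5] the facts that the deck determines acyclicity and the degree list.

### What is new

The main contribution is a much shorter proof, which uses no outside results. It also lowers the threshold from 48 to 12. There are two main ideas.

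1. If the spine has $t$ distinct degrees, then the indicator of being a non-leaf is a polynomial of degree $t$ in the vertex degree. Using this polynomial costs about $t$ extra vertices in a subgraph. But $t$ distinct degrees force at least $\binom t2$ vertices off a longest path, which almost pays for the cost. This lets us read the spine from its ends nearly to the middle, and it also proves connectedness.
2. A difference-of-squares identity for the path counts determines the middle.

Several ingredients have precedents. Subgraph counts are treated as moments of degrees in [2, 3]. The idea of isolating the ends of the spine by comparing windows of consecutive lengths is Hunter's [3]. Lemma 2 is known [5], and we include a short proof. Factoring an autocorrelation polynomial is a standard device for homometric sets and strings [9, 1].

## 2. What the deck counts

Let $G$ be a caterpillar on $n\ge12$ vertices, and let $H$ be any graph with the same $m$-deck. The size of the deck shows that $H$ has $n$ vertices.

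A subgraph with $k\le m$ vertices lies in exactly $\binom{n-k}{m-k}$ of the $m$-vertex induced subgraphs. Hence every graph with at most $m$ vertices occurs equally often as a subgraph of $G$ and of $H$ (Kelly's lemma [4]). This is all we use about the deck, so we may take
$$m=\lfloor n/2\rfloor+1\ge7 .$$
In particular, $H$ has $n-1$ edges and no cycle of length at most $m$.

Call a quantity *invariant* if it has the same value for $G$ and $H$. For a vertex $w$ of degree $d(w)$, put $y(w)=d(w)-1$.

**Lemma 1.** *Let $j\ge0$, and let $f$ be a polynomial in $j+1$ variables with $j+\deg f\le m-1$. Then the following sum over all directed paths with $j$ edges is invariant:*
$$\sum_{w_0\dots w_j}f\bigl(y(w_0),\dots,y(w_j)\bigr).$$

*Proof.* Take a path with vertices $0,\dots,j$, and let $\delta_i$ be the degree of $i$ in this path. Attach $a_i\ge0$ leaves to each vertex $i$, where $j+\sum a_i\le m-1$. The resulting tree has at most $m$ vertices, so its number of embeddings is invariant. In either graph this number is
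$$\sum_{w_0\dots w_j}\ \prod_{i=0}^j a_i!\binom{d(w_i)-\delta_i}{a_i}.$$
Indeed, the leaves at different vertices can be chosen independently, since any coincidence of vertices would create a cycle of length at most $m$. The product equals $\prod y(w_i)^{a_i}$ plus terms of lower degree. So these products span the polynomials of degree at most $m-1-j$. ∎

**Lemma 2.** *$G$ and $H$ have the same multiset of degrees.*

*Proof.* In either graph, any two vertices have degree sum at most $n<2m$, and all degrees sum to $2(n-1)\le4(m-1)$. So at most one vertex has degree at least $m$, and at most four have degree $m-1$. Thus
$$\sum_w\binom{d(w)}{m-1}=B+c,\qquad 0\le c\le4,$$
where $B=\binom d{m-1}$ if some vertex has degree $d\ge m$, and $B=0$ otherwise. The sum is invariant by Lemma 1, and distinct possible values of $B$ differ by at least $m>4$. So the two graphs have the same degrees that are at least $m$.

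On $\{0,\dots,m-1\}$, the indicator of any one value agrees with a polynomial of degree $m-1$. Lemma 1 with $j=0$ now shows that each smaller degree has invariant multiplicity. ∎

## 3. Reading the spine from its ends

Let the degrees along the spine of $G$ be $x_1+2,\dots,x_r+2$. The sequence $x$ of nonnegative integers determines $G$. Let

- $s$ be the sum of its entries, so that $n=r+s+2$;
- $t$ be the number of distinct values among its entries;
- $b$ be the number of its nonzero entries.

Put
$$L=m-2=\lfloor (r+s)/2\rfloor,\qquad\text{so that}\qquad 2L\ge r+s-1 .$$
Any $k$ distinct nonnegative integers sum to at least $\binom k2$. Applying this to the $x_i$, and then to the numbers $x_i-1$ with $x_i>0$, gives
$$s\ge\binom t2\ge\max(t-1,\,2t-3),\qquad s-b\ge\binom{t-1}2\ge\max(t-2,\,2t-5).\tag{1}$$

The *core* of a graph is the subgraph induced by its vertices of degree at least 2. By Lemma 2, the core of $H$ has $r$ vertices, and all other vertices of $H$ are leaves.

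No vertex of $H$ has three neighbours in the core. Otherwise, having no 3-cycles or 4-cycles, $H$ would contain the 7-vertex tree obtained by subdividing every edge of $K_{1,3}$, and $G$ does not contain this tree. So every component of $H$ is either a caterpillar (possibly a single edge, with empty spine) or a cycle with some leaves attached. Since $H$ has $n-1$ edges, exactly one component is a caterpillar. Let its spine degrees be $x'_1+2,\dots,x'_{r'}+2$, where $r'\ge0$.

Put $y_i=x_i+1$ and $\bar y_i=y_{r+1-i}$ for $1\le i\le r$, and put $y_i=\bar y_i=0$ for $i>r$. Throughout, primed symbols denote the corresponding quantities for $x'$.

**Lemma 3.** *The following quantities are invariant:*
$$y_j+\bar y_j\quad(1\le j\le L-t),\qquad\qquad y_hy_j+\bar y_h\bar y_j\quad(1\le h\le j<L-t).$$

*Proof.* Let $p(z)=1-\prod_a(1-z/a)$, where $a$ runs over the $t$ distinct values of $y_1,\dots,y_r$. By Lemma 2, in both graphs $p(y(w))$ is 1 on the core and 0 on the leaves.

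Let $g=y(w_j)$ for the first claim, and $g=y(w_h)y(w_j)$ for the second. In both cases $j+t+\deg g\le m-1$. By Lemma 1, the following sums over directed paths are invariant:
$$\Sigma=\sum_{w_1\dots w_j}p(y(w_1))\,g,\qquad \Sigma^+=\sum_{w_0w_1\dots w_j}p(y(w_0))\,g .$$
A term vanishes if either end of its path is a leaf, so only paths in the core contribute.

Suppose $j\ge2$. A directed core path $w_1\dots w_j$ that starts at an end of the spine has no extension $w_0w_1\dots w_j$ in the core. Every other one has exactly one such extension. This includes paths on a cycle, since cycles have more than $m$ vertices. So the quantity in the lemma equals $\Sigma-\Sigma^+$.

For $j=1$, each core vertex has two directions in which it might extend, and the same count gives $2\Sigma-\Sigma^+$. ∎

**Corollary 4.** *$H$ is a caterpillar, and $x'$ is a rearrangement of $x$.*

*Proof.* If $H$ has a cycle, then $r'\le r-(m+1)$. By (1) we have $2L\ge r+t-2$, so $j=r'+1$ satisfies
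$$j\le r-L-2\le L-t .$$
But $y_j+\bar y_j>0=y'_j+\bar y'_j$, contrary to Lemma 3. So $H$ is a caterpillar, and Lemma 2 gives the second assertion. ∎

It remains to prove that $x'$ is $x$ or its reverse. For $1\le i\le r$ and $j\ge0$, define
$$u_i=x_i+x_{r+1-i},\qquad v_i=x_i-x_{r+1-i},\qquad e_j=\sum_{i=1}^{r-j}x_ix_{i+j}.$$

**Lemma 5.** *After reversing $x'$ if necessary, the following hold, with $1\le j\le r$ in (A)–(C).*

- **(A)** $u_j=u'_j$ for $j\le L-t$.
- **(B)** $v_j=v'_j$ for $j<L-t$.
- **(C)** $e_j-e'_j=\sum_{i\le j}(u_i-u'_i)$ for $j<L$, that is, for $2j\le r+s-2$.
- **(D)** $e_0=e'_0$ and $\sum_{j\ge1}e_j=\sum_{j\ge1}e'_j$.

*Proof.* Part (A) is the first claim of Lemma 3. That lemma also shows that
$$v_hv_j=2(y_hy_j+\bar y_h\bar y_j)-(y_h+\bar y_h)(y_j+\bar y_j)$$
is invariant for $h\le j<L-t$. So $v$ and $v'$ agree in this range up to one common sign. Reversing $x'$ negates $v'$ and preserves $u'$ and $e'$. This gives (B).

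For (C), apply Lemma 1 to $y(w_0)y(w_j)$. It shows that for $j\le m-3=L-1$ the sum
$$\sum_{i=1}^{r-j}(x_i+1)(x_{i+j}+1)=e_j-\sum_{i\le j}u_i+2s+r-j$$
is invariant.

Finally, $e_0=\sum x_i^2$ and $e_0+2\sum_{j\ge1}e_j=s^2$, which gives (D). ∎

## 4. The middle of the spine

Call a position $i$ with $x_i>0$ a *point* of $x$. Both $x$ and $x'$ have $b$ points. For $j\ge1$, we have $e_j>0$ exactly when $x$ has two points at distance $j$.

### Step 1: $u=u'$

Suppose not, and let $J$ be the least index with $u_J\ne u'_J$. Both $u$ and $u'$ are symmetric and have sum $2s$, so $J<r/2$. By (A) we have $J\ge L-t+1$, so $2J\ge r+s-2t+1$. Together with (1), this gives
$$1\le r-2J\le 2t-1-s\le\min(2,\,4-b).\tag{2}$$
If $b\ge4$, this is already a contradiction. The rest of this step deals with at most three points.

Call the $r-2J\in\{1,2\}$ positions strictly between $J$ and $r+1-J$ *central*. Exchanging $x$ and $x'$ if necessary, assume that $\varepsilon=u_J-u'_J>0$. Then the central entries of $x'$ sum to $\varepsilon$ more than those of $x$. In particular $x'$ has a central point, and $s\ge1$. So (C) applies up to $J$ and gives
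$$e_j=e'_j\quad(j<J),\qquad e_J=e'_J+\varepsilon .\tag{3}$$

Since $e_J>0$, we have $s\ge2$. If $r=2J+2$, then (C) therefore also applies at $J+1$, and it gives $e_{J+1}=e'_{J+1}$. For either parity of $r$, we obtain
$$\sum_{1\le j\le r/2}(e_j-e'_j)=\varepsilon>0 .$$
By (D), $x'$ has two points at distance more than $r/2$. These are not central, and they lie on opposite sides of the centre. Hence $b\ge3$, and (2) forces
$$b=3,\qquad r=2J+1,\qquad s=2t-2 .$$

Now $s\ge3$, so (C) applies at $J+1$. As $u_{J+1}-u'_{J+1}=-2\varepsilon$, it gives $e'_{J+1}=e_{J+1}+\varepsilon>0$. So the two outer points of $x'$ are at distance exactly $J+1$. By (3) and (D), it follows that $e_j=0$ for $j>J+1$. Since $e_J>0$, the two outer points of $x$ are at distance $J$ or $J+1$.

Call the two distances between consecutive points the *gaps*. The gaps of $x'$ sum to $J+1$, so there are two cases.

*Case 1: both gaps of $x'$ are at least 2.* Then both are less than $J$. By (3), $e_1=e'_1=0$, so the gaps of $x$ are also at least 2, and hence less than $J$. In each sequence, then, the distances less than $J$ are exactly the gaps. By (3), $x$ and $x'$ have the same gaps. So $x$ has no two points at distance $J$, contradicting $e_J>0$.

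*Case 2: the gaps of $x'$ are $1$ and $J$.* The points of $x'$ lie in $\{1,J,J+1,J+2,r\}$. By the minimality of $J$, so do those of $x$. If $J\ge3$, the only pairs at distance $J$ in this set are $\{1,J+1\}$ and $\{J+1,r\}$. Then
$$e_J=u_1x_{J+1}\le u'_1x'_{J+1}=e'_J,$$
contradicting (3). Moreover, $\binom t2\le s=2t-2$ gives $t\le4$. Since $n=2J+2t+1\ge12$, we do have $J\ge3$ unless $(n,J,t)=(13,2,4)$.

In that one exception, reversing $x'$ if necessary gives $x'=(0,\alpha,\gamma,0,\beta)$ with $\alpha,\beta,\gamma$ distinct and positive. By (3), $e_2=\beta x_3+x_2x_4$ exceeds $e'_2=\beta\gamma$, while $x_3<\gamma$. So the points of $x$ are positions 2 and 4 and one end, where the entry is $\beta$. Then $e_1\in\{\alpha\beta,\gamma\beta\}$, whereas $e'_1=\alpha\gamma$. This again contradicts (3).

Thus $u=u'$.

### Step 2: $v'=\pm v$

Let $U=\sum_{i=1}^r u_iq^i$ and $V=\sum_{i=1}^r v_iq^i$. Then
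$$U^2-V^2=4\Bigl(\sum_i x_iq^i\Bigr)\Bigl(\sum_i x_iq^{r+1-i}\Bigr)=4\sum_{|j|<r}e_{|j|}\,q^{r+1+j}.$$
Define $U'$ and $V'$ in the same way from $x'$. Since $U=U'$,
$$(V'-V)(V'+V)=4\sum_{|j|<r}\bigl(e_{|j|}-e'_{|j|}\bigr)q^{r+1+j}.\tag{4}$$
It therefore suffices to prove that $e_j=e'_j$ for all $j$.

Call $j$ *bad* if $e_j\ne e'_j$, and suppose that a bad index exists. By (D), there are at least two, and all are positive. By (C) and Step 1, every bad $j$ satisfies $j\ge L$.

By (B), $V'-V$ has no term of degree less than $L-t$, and $V'+V$ has no constant term. So the left side of (4) has no term of degree at most $L-t$. Looking at the coefficient of $q^{r+1-j}$, we see that every bad $j$ satisfies
$$L\le j\le r-L+t .$$
As there are two bad indices, $r+s-1\le2L\le r+t-1$. Hence $s\le t$, and (1) gives $b\le2$.

A bad index requires a pair of points, so $b=2$. The two bad indices must then be the distance between the points of $x$ and the distance between the points of $x'$. Both are at least $L$, and $L>r/2$ because $s\ge2$. So in each sequence the two points lie on opposite sides of the midpoint $(r+1)/2$, and their distance is the sum of their distances from the midpoint. These distances from the midpoint are determined by the support of $u=u'$. The two bad indices therefore coincide, a contradiction.

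Hence $v'=\pm v$, and $x'=(u\pm v)/2$ is $x$ or its reverse. Therefore $H\cong G$, which proves the first assertion of the theorem. ∎

## 5. Sharpness

We use the examples of [8, 7] and give a bijection between their decks. Let $k=\lfloor n/2\rfloor\ge3$. Start with a path $w_1\dots w_{n-1}$. Form $T$ by joining a new vertex $z$ to $w_{k-1}$, and form $T'$ by joining $z$ to $w_k$ instead. The three paths leaving the vertex of degree 3 have lengths $1,\,k-2,\,n-k$ in $T$, and $1,\,k-1,\,n-k-1$ in $T'$. So $T\not\cong T'$.

A $k$-set of vertices that avoids $z$ induces the same graph in both trees. A $k$-set $S$ that contains $z$ misses at least one of the $k$ disjoint sets
$$P_0=\{w_{2k-1}\},\qquad P_i=\{w_i,w_{2k-1-i}\}\quad(1\le i\le k-1).$$
Take the largest $i$ such that $S$ misses $P_i$. Form $S^*$ by replacing each $w_h\in S$ with $i<h<2k-1-i$ by $w_{2k-1-h}$.

The set $S^*$ misses the same sets $P_j$ as $S$ does, so $S\mapsto S^*$ is an involution. Since $S$ misses $P_i$, this partial reflection is an isomorphism from $T[S]$ to $T'[S^*]$. Hence $T$ and $T'$ have the same $k$-deck. This completes the proof of the theorem. ∎

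**Remark.** The authors of [7] raise the possibility that the theorem holds for every $n\ge6$. This follows by combining our theorem with two earlier results, which cover $6\le n\le11$:

- By [5], for $n\ge6$ a graph with the same $(\lfloor n/2\rfloor+1)$-deck as an $n$-vertex tree is a tree.
- A computer search reported in [2] shows that these decks distinguish all $n$-vertex trees for $4\le n\le25$, $n\ne13$.

Only this remark depends on those results.
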